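\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E\,}
\newcommand{\Nat}{\mathbb N}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Allelic partitions do not determine population history}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dong, Gnedin and Pitman showed that the allelic partition derived from a
$\Lambda$-coalescent with constant mutation rate determines the parameters of
the model up to a common factor. If the population size varies, the mutation
rate on the coalescent time scale becomes a function of time. We prove that
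this function is not determined by the law of the allelic partition, even when
that law is known exactly for every sample size. For Kingman's coalescent, and
for a class of $\Lambda$-coalescents which includes the beta coalescents of
index $\alpha>3/2$, uniqueness fails on a dense set of smooth histories and for
almost every Brownian history. Moreover, for each $T>0$ there is a single
partition structure compatible with every possible history older than $T$.
Uniqueness does hold for the Bolthausen--Sznitman coalescent, and among
piecewise analytic histories for Kingman's coalescent. For $\theta\ge4$, the
Ewens formula for a sample of four forces constant population size.
\end{abstract}

\section{Introduction}

The sampling theory of neutral alleles begins with the formula of Ewens
\cite{ewens} for the partition of a sample of genes into allelic types. Kingman
\cite{kingman} explained this formula by placing Poisson mutations on the
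branches of a coalescent tree. M\"ohle \cite{moehle} carried out the same
construction for the $\Lambda$-coalescents of \cite{pitman,sagitov}, and found
a recursion for the resulting partitions. Dong, Gnedin and Pitman \cite{DGP}
described these as the final partitions of coalescents with freeze. Among their
results is a uniqueness theorem: the law of the final partition determines the
measure $\Lambda$ and the positive freezing rate up to a common factor. See
\cite{AMO} for recent characterizations of Kingman's coalescent within this
family.

These results assume a population of constant size, while a main purpose of
sampling theory is to learn how the size has changed. Allelic partitions in
populations of varying size were studied by Griffiths and Tavar\'e \cite{GT}
and Griffiths and Lessard \cite{GL}. The inverse problem is well understood for
a summary statistic, the expected site frequency spectrum. Myers, Fefferman and
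Patterson \cite{MFP} proved that distinct histories can have the same spectrum,
Bhaskar and Song \cite{BS} recovered uniqueness in classes of histories with
boundedly many crossings, and Spence, Kamm and Song \cite{SKS} treated multiple
mergers. The expected spectrum is a first moment, and is linear in the history.
To our knowledge it has not been decided whether the history is determined by
the whole law of the allelic partition, which is nonlinear in the history and
contains all correlations between allele frequencies.

We show that it is not. For Kingman's coalescent and many
$\Lambda$-coalescents, a short time interval can act as a screen: any change of
the remote past is cancelled exactly, for all sample sizes at once, by a small
smooth change inside the interval. An arbitrarily small perturbation turns any
interval of a smooth history into a screen, and in a Brownian history almost
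surely every interval is one. So in general the history cannot be estimated
consistently from allelic partitions, however many individuals and independent
loci with a given mutation rate are sampled.

The proof treats the history as a scalar control acting on the moment equations
of the partition. We borrow two ideas from control theory. One is to alternate
control of finitely many modes with free decay of the others, as Lebeau and
Robbiano \cite{LR} did for the heat equation. The other is to linearize about a
specially chosen trajectory, as in the work of Coron \cite{coron} and Sontag
\cite{sontag}. The difficulty here is that one function must control
$\exp(c\sqrt N)$ probabilities for a sample of size $N$. We show that this can
be done at cost $\exp(N^{3/2+o(1)})$, which is outweighed by the decay
$\exp(-cN^\alpha)$ due to coalescence when $\alpha>3/2$.

Section \ref{s:back} introduces the model and formulates the questions. Section
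\ref{s:mom} derives the moment equations, and Section \ref{s:comm} studies the
commutators of the two operators in them. In Section \ref{s:win} we construct
time windows in which the linearized equations are controllable. The main
results, Theorems \ref{main} and \ref{every}, are proved in Section
\ref{s:main}. Section \ref{s:uniq} contains three uniqueness results, and
Section \ref{s:comp} compares allelic partitions with other kinds of data and
records what is left open.

\section{Notation and background}\label{s:back}

Fix a nonzero finite measure $\Lambda$ on $[0,1]$, and put
$$
\lambda_{n,k}=\int_{[0,1]}y^{k-2}(1-y)^{n-k}\Lambda(dy),\qquad
\lambda_n=\sum_{k=2}^n\binom nk\lambda_{n,k},\qquad \lambda_0=\lambda_1=0 .
$$
Then $\lambda_{n+1}-\lambda_n=n\lambda_{n+1,2}$, so $\lambda_n$ is
nondecreasing and is $O(n^2)$.

A {\em history} is a locally bounded Borel function
$\rho:[0,\infty)\to(0,\infty)$ such that $R(t):=\int_0^t\rho\to\infty$.
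Histories which agree almost everywhere are identified. Time runs from the
present into the past. The {\em $(\Lambda,\rho)$-coalescent} starts from the
partition of $\Nat$ into active singletons. When its restriction to a finite
set has $n$ active blocks at time $t$, each $k$-tuple of them merges at rate
$\lambda_{n,k}$, and each of them freezes at rate $\rho(t)$. Frozen blocks never
change. The limit as $t\to\infty$ is the {\em final} or {\em allelic}
partition, an exchangeable random partition of $\Nat$. We write $p_\rho$ for
its exchangeable partition probability function (EPPF). For constant $\rho$
this is the process of \cite{DGP}, and for $\Lambda=\delta_0$ and
$\rho\equiv\theta/2$ the EPPF is the Ewens formula with parameter $\theta$.

To see the genetic meaning of $\rho$, let mutations occur at unit rate, and let
the merger rates at real time $s$ be divided by $\nu(s)$. For Kingman's
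coalescent $\nu$ is the scaled population size; for multiple mergers see
\cite{freund}. On the clock $t=\int_0^s1/\nu$ this model is the
$(\Lambda,\rho)$-coalescent with $\rho(t)=\nu(s)$ and $s=R(t)$. Thus $\rho$ and
$\nu$ determine each other. The same clock is used in \cite{MFP,BS}.

In Sections \ref{s:mom}--\ref{s:main} we assume that
\begin{align}
&\Lambda([0,y])\ge cy^{2-\alpha}\quad(0<y\le1),\quad
\text{for some } c>0 \text{ and } 3/2<\alpha\le2,\tag{A}\label{A}\\
&\lambda_{m+2}\ne\lambda_m+\lambda_2\quad(m\ge2).\tag{B}\label{B}
\end{align}
Condition \eqref{A} gives $\lambda_{n,2}\ge cn^{\alpha-2}$ with another $c>0$.
Hence $\lambda_{m+2}-\lambda_m\to\infty$, and
\begin{equation}\label{rates}
\lambda_n-\lambda_{n,n}\ge cn^\alpha\quad(n\ge3),\qquad
|\lambda_{m+2}-\lambda_m-\lambda_2|\ge c\quad(m\ge2).
\end{equation}
Suppose $\Lambda$ is a multiple of $\delta_0$ plus a nonincreasing density $f$.
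Then $\lambda_{n+1}-\lambda_n$ is $n\Lambda(\{0\})$ plus the mean of $f$ at the
minimum of $n$ uniform variables. This is nondecreasing in $n$, so \eqref{B}
holds. Both conditions are therefore satisfied by Kingman's coalescent and by
the beta$(2-\alpha,\alpha)$ coalescents with $3/2<\alpha<2$. For any finite
$\Lambda'$, they are also satisfied by $a\delta_0+\Lambda'$ for all but
countably many $a>0$.

Regarding $\Lambda$ as known, we ask three questions.
\begin{enumerate}
\item Does $p_\rho$ determine $\rho$?
\item If not, how common is the failure, and how different can two histories
with the same EPPF be?
\item Which restrictions on $\Lambda$ or $\rho$ restore uniqueness?
\end{enumerate}
The following notion describes a strong form of failure.

\begin{definition}\label{screen}
An interval $[a,b]$, with $0\le a<b$, is a {\em screen} for the history $\rho$
if there are $T>b$ and $\delta>0$ with the following property. For every
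history $\sigma$ such that
$$\sigma=\rho\ \text{ on }[0,b],\qquad \int_b^T|\sigma-\rho|<\delta,$$
there is a $C^\infty$ function $u$, vanishing outside $[a,b]$, such that
$\sigma+u$ is a history and $p_{\sigma+u}=p_\rho$.
\end{definition}

Nothing is required of $\sigma$ after time $T$. Theorem \ref{main} shows that
histories with screens are dense, and typical in the Brownian sense. Theorem
\ref{every} gives one EPPF which fits every history on $[T,\infty)$, for $T$ as
small as we please. These answer the first two questions. The third is taken up
in Section \ref{s:uniq}.

\section{The moment equations}\label{s:mom}

Let $\kappa=(\kappa_1,\ldots,\kappa_\ell)$ range over integer partitions with
all parts at least $2$, including the empty partition $\emptyset$. Call
$|\kappa|=\sum\kappa_i$ the {\em degree}. For an exchangeable partition $\Pi$
of $\Nat$, let $x^\Pi_\kappa$ be the probability that each of $\ell$ given
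disjoint sets, of sizes $\kappa_1,\ldots,\kappa_\ell$, is contained in a block
of $\Pi$. In particular $x^\Pi_\emptyset=1$. By M\"obius inversion on the
partition lattice, the vector $x^\Pi$ determines the EPPF. Write
$x(t)=x^\rho(t)$ for this vector when $\Pi$ is the final partition for the
shifted history $\rho(t+\cdot)$.

Consider the first event among the $n=|\kappa|$ lines in the given sets. A
freeze makes the required outcome impossible. A merger of a set $S$ of lines
unites all the given sets which meet $S$, and contracts $S$ to one line. If the
united set then has only one element it imposes no condition, and by sampling
consistency it can be discarded. Let $\kappa/S$ be the resulting list of sizes.
We obtain the backward equation
\begin{equation}\label{ode}
-x'(t)=(L-\rho(t)D)\,x(t),
\end{equation}
where
$$
(Lx)_\kappa=\sum_{|S|\ge2}\lambda_{n,|S|}(x_{\kappa/S}-x_\kappa),\qquad
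(Dx)_\kappa=nx_\kappa\qquad(n=|\kappa|).
$$
For $\Lambda=\delta_0$ these are the moment equations of the diffusion of
Ethier and Kurtz \cite{EK}. The coordinates of degree at most $N$ form a closed
finite system, so a solution is determined by its value at any one time.

Let $P_n$ be the projection on the coordinates of degree $n$, and write
$$L=-H+\sum_{j\ge1}L_j,\qquad H=\sum_n\lambda_nP_n,$$
where $L_j$ maps vectors supported in degree $m$ to vectors supported in degree
$m+j$. Let $e_\kappa$ denote the unit vectors, and put $v=e_{(2)}$. A {\em
word} is a vector $L_{j_r}\cdots L_{j_1}v$ with $r\ge0$. For $n\ge2$ let
$\|P_ny\|$ be the least value of $\sum|c_w|$ over all representations
$P_ny=\sum c_ww$ by words of degree $n$, or $\infty$ if there is none. Put
$$\|y\|=|y_\emptyset|+\sum_{n\ge2}\|P_ny\|,\qquad \X=\{y:\|y\|<\infty\}.$$

Each $L_j$ is a contraction on vectors with $y_\emptyset=0$. To treat
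$e_\emptyset$, let $\mathbf 1_n=\sum_{|\kappa|=n}e_\kappa$. Then
$L_1e_\emptyset=0$, $L_ne_\emptyset=\lambda_{n,n}\mathbf 1_n$ for $n\ge2$, and
$\mathbf 1_2=v$. Since $L$ annihilates constant vectors,
$$(\lambda_n-\lambda_{n,n})\mathbf 1_n=\sum_{m=2}^{n-1}L_{n-m}\mathbf 1_m
\qquad(n\ge3).$$
Hence $\sum_n\|\mathbf 1_n\|\le\prod_{n\ge3}(1+1/(\lambda_n-\lambda_{n,n}))$,
which is finite by \eqref{rates}. Thus $\sup_j\|L_j\|<\infty$.

\begin{lemma}\label{decay}
There is a constant $C$, depending only on $\Lambda$, such that for every
history $\rho$ the following hold.
\begin{itemize}
\item[\rm(i)] $\|P_nx^\rho(t)\|\le Cn^{-\alpha}$ for all $n\ge2$ and $t\ge0$.
\item[\rm(ii)] If $y$ solves \eqref{ode} on $[s,t]$, and $y(t)\in\X$ vanishes
in degrees below $N$, where $N\ge2$, then
$$\|y(s)\|\le C\exp\Big(-\tfrac12\lambda_N(t-s)-2\int_s^t\rho\Big)\|y(t)\|.$$
\end{itemize}
\end{lemma}

\begin{proof}
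Every solution satisfies
$$
P_ny(r)=e^{-\int_r^t(\lambda_n+n\rho)}P_ny(t)
+\int_r^te^{-\int_r^q(\lambda_n+n\rho)}\sum_{m<n}L_{n-m}P_my(q)\,dq .
$$
For $y=x^\rho$ the coordinates are bounded, so we may let $t\to\infty$. Then
$a_n=\sup_r\|P_nx^\rho(r)\|$ satisfies $a_n\le C\lambda_n^{-1}\sum_{m<n}a_m$.
Since $\sum1/\lambda_n<\infty$, the partial sums of $(a_n)$ are bounded, and
(i) follows. For (ii), let $a_n$ be the supremum over $s\le r\le t$ of
$\exp(\frac12\lambda_N(t-r)+2\int_r^t\rho)\|P_ny(r)\|$. Then $a_n=0$ for $n<N$,
and $a_n\le\|P_ny(t)\|+2\lambda_n^{-1}\sum_{m<n}a_m$ for $n\ge N$. So
$\sum a_n\le\|y(t)\|\prod_{n\ge2}(1+2/\lambda_n)$.
\end{proof}

For Kingman's coalescent the words span each degree, with the following bound.
This will be used only in Theorem \ref{every}(ii).

\begin{lemma}\label{span}
If $\Lambda=\delta_0$, then $\|P_nx^\Pi\|\le4^n$ for every exchangeable $\Pi$.
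\end{lemma}

\begin{proof}
Regard $x$ as the linear functional on polynomials in $s_2,s_3,\ldots$ which
sends $\prod s_{\kappa_i}$ to $x_\kappa$. Then $e_\emptyset$ is evaluation at
zero. With $\partial_k=\partial/\partial s_k$, the operators $L_2$ and $L_1$
are the transposes of $\partial_2$ and of
$$
B=\sum_{j\ge3}\binom j2s_{j-1}\partial_j
+\frac12\sum_{i,j\ge2}ij\,s_{i+j-1}\partial_i\partial_j .
$$
Direct calculation gives
$$k(k+1)\partial_{k+1}=2[\partial_k,B]-\sum_{i+j=k+1}ij\,\partial_i\partial_j
\qquad(k\ge2),$$
where the sum has $k-2$ terms. So $k\partial_k$ is a noncommutative polynomial
in $B$ and $\partial_2$. The sum $b_k$ of the moduli of its coefficients
satisfies $b_2=2$ and $b_{k+1}\le4b_k/k^2+k^{-1}\sum_{i+j=k+1}b_ib_j$, whence
$b_k\le2^k$. The functional $e_\kappa$ is $\prod\partial_{\kappa_i}$ followed
by evaluation at zero and division by a positive integer. A nonempty product of
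the operators $B$ and $\partial_2$, followed by evaluation at zero, is a word or
zero. Hence $\|e_\kappa\|\le2^{|\kappa|}$. There are at most $2^n$ partitions
of $n$.
\end{proof}

\section{Commutators}\label{s:comm}

Let $\X_N$ be the space obtained from $\X$ by discarding degrees above $N$, and
let $\X_N^0=\{y\in\X_N:y_\emptyset=0\}$. The operators $L$ and $D$ map $\X_N$
into $\X_N^0$, with
\begin{equation}\label{norms}
\|L\|\le CN^2,\qquad\|D\|\le N .
\end{equation}
Adding parts equal to $1$ identifies the $\kappa$ of degree at most $N$ with
the partitions of $N$. By the classical bound for their number
\cite[Theorem 14.5]{apostol},
\begin{equation}\label{dim}
d:=\dim\X_N^0\le\exp\big(\pi\sqrt{2N/3}\big)\le\exp\big(2.6\sqrt N\big).
\end{equation}
A {\em unit functional} will mean a linear functional of norm one on $\X_N^0$.
Write $(\ad X)Y=XY-YX$. The next lemma says that commutators of length $O(N)$
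reach all $d$ directions.

\begin{lemma}\label{bracket}
Let $N\ge4$, let $\varphi$ be a unit functional, and let $y\in\X_N$ have
$y_\emptyset=1$. There are $k\le5N$ and $X_1,\ldots,X_k\in\{L,D\}$ such that
$$\big|\varphi\big((\ad X_1\cdots\ad X_k\,D)\,y\big)\big|\ge N^{-CN}.$$
\end{lemma}

\begin{proof}
For $z\in\X_N^0$ let $T_z$ be the operator $y\mapsto y_\emptyset z$. The unit
ball of $\X_N^0$ is the absolutely convex hull of the words, so some word $w$
has $|\varphi(T_wy)|=|\varphi(w)|=1$. It is enough to obtain $T_w$ by applying
to $D$ at most $5N$ factors, each an affine function of $\ad L$ or $\ad D$ with
coefficients $O(N^2)$. Expanding the product then proves the lemma.

We first obtain $T_v$. Say that an operator has {\em shift} $j$ if it raises
degrees by $j$. The map $\ad D$ multiplies such an operator by $j$. Therefore
$$Z_1:=\tfrac12(1-\ad D)(\ad L)D=\sum_{j\ge2}\binom j2L_j .$$
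The part of $Z_1$ of lowest shift is $L_2=L_2P_0+\sum_{m=2}^{N-2}L_2P_m$. Up to
terms of higher shift, $\ad L$ acts as $-\ad H$, which multiplies $L_2P_m$ by
$\lambda_m-\lambda_{m+2}$. So
$$
Z_2:=\prod_{m=2}^{N-2}
\frac{\ad L+\lambda_{m+2}-\lambda_m}{\lambda_{m+2}-\lambda_m-\lambda_2}\;Z_1
$$
equals $L_2P_0=\lambda_2T_v$ plus terms of shifts $3,\ldots,N$. The denominators
are bounded away from zero by \eqref{rates}. Thus
$$T_v=\frac1{\lambda_2}\prod_{j=3}^N\frac{j-\ad D}{j-2}\;Z_2 ,$$
and fewer than $2N$ factors have been used.

Next, $(\ad L)T_z=T_{Lz}$ and $(\ad D)T_z=T_{Dz}$. So it remains to obtain $w$
from $v$ by at most $3N$ factors affine in $L$ or $D$. Write $w_0=v$,
$w_i=L_{j_i}w_{i-1}$ and $w_r=w$. Let $2=n_0<\cdots<n_r$ be the degrees of
these words, and put $n_{r+1}=N$. Define $z_0=v$ and
$$
z_i=\prod_{\substack{n_{i-1}\le m\le n_{i+1}\\ m\ne n_i}}\frac{D-m}{n_i-m}\;
Lz_{i-1}\qquad(1\le i\le r).
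$$
We claim that $z_i-w_i$ is supported in degrees above $n_{i+1}$. If this holds
for $i-1$, then $Lz_{i-1}$ vanishes below degree $n_{i-1}$, and its component of
degree $n_i$ is $w_i$. The product keeps this component and removes all the
others up to degree $n_{i+1}$, which proves the claim. In particular $z_r=w$ in
$\X_N$. The number of factors is $r+\sum_i(n_{i+1}-n_{i-1})\le3N$.
\end{proof}

\section{Responsive windows}\label{s:win}

Fix $\gamma$ with $3/2<\gamma<\alpha$. For large $N$ put
$$\eta=\exp(-N^\gamma),\qquad M=\lceil\exp(3\sqrt N)\rceil,\qquad
\eps=\frac1{N^2M}.$$
A {\em window of order $N$} is an interval $I=[\tau-N^{-2},\tau]$. We divide it
into $M$ {\em cells} of length $\eps$. In this section and the next, the
constants $c,C$ and the meaning of ``large $N$'' may depend on $\Lambda$,
$\gamma$ and an upper bound for the rate on the window. They never depend on
the history after the window.

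Let $U(s,t)$ be the propagator of \eqref{ode} on $\X_N$, so that solutions
satisfy $y(s)=U(s,t)y(t)$ for $s$ and $t$ in either order. By \eqref{norms},
$\|U(s,t)\|\le C$ for $s,t\in I$. The first order effect of changing the rate
at time $t$ is described by
$$g(t)=U(\tau,t)\,D\,x^\rho(t)\in\X_N^0\qquad(t\in I).$$
Note that $\|g(t)\|\le CN$, and that $g(t)$ depends only on the history on
$[t,\infty)$.

\begin{definition}
The window $I$ is {\em responsive} for $\rho$ if
$\max_{t\in I}|\varphi(g(t))|\ge\eta$ for every unit functional $\varphi$.
\end{definition}

We shall verify this property by the following {\em search}. Visit the cells in
turn, starting from $\tau$, and keep a set $G$ of values of $g$, initially
empty. On entering a cell, choose a unit functional $\varphi$ with
$|\varphi|<\eta$ on $G$. If there is none, stop; the window is then responsive.
Otherwise choose a time $t$ in the cell and add $g(t)$ to $G$. Call the cell a
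{\em success} if $|\varphi(g(t))|\ge2d\eta$.

\begin{lemma}\label{volume}
For large $N$, a search has at most $M/10$ successes.
\end{lemma}

\begin{proof}
We use determinant doubling, as in \cite{AK}. Fix an Auerbach basis
$b_1,\ldots,b_d$ of $\X_N^0$, that is, a basis of unit vectors whose coordinate
functionals have norm one. Let $V$ be the largest modulus of the determinant,
in this basis, of $d$ vectors from $G\cup\{\eta b_1,\ldots,\eta b_d\}$. Then
$V$ never decreases, and $\eta^d\le V\le(CNd)^d$. Suppose $y_1,\ldots,y_d$
attain $V$ just before a success, and write $g(t)=\sum c_iy_i$. Since
$|\varphi(y_i)|\le\eta$, some $|c_i|$ is at least $2$. Replacing that $y_i$ by
$g(t)$ at least doubles the determinant. So the number of successes is at most
$d\log_2(CNd/\eta)\le dN^2$, which is at most $M/10$ by \eqref{dim}.
\end{proof}

\subsection{Test rates}

We must detect the commutator of Lemma \ref{bracket} within a single cell. The
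tool is a standard form of the three circles theorem.

\begin{lemma}\label{circles}
Let $f$ be holomorphic with $|f|\le1$ in the unit disc. If $0<\ell\le r\le1/25$
and $J\subset[-r,r]$ is an interval of length $\ell$, then
$$\max_J|f|\ge\Big(\max_{|z|\le r}|f(z)|\Big)^{4\log\ell/\log r}.$$
\end{lemma}

\begin{proof}
Substitute $z=m+\ell(w+1/w)/4$, where $m$ is the midpoint of $J$. The circle
$|w|=1$ maps onto $J$. The circle $|w|=9r/\ell$ maps onto an ellipse
surrounding $\{|z|\le r\}$, and $|w|=2/\ell$ maps into the unit disc.
Hadamard's theorem gives $\max_{|z|\le r}|f|\le(\max_J|f|)^q$, where
$q=\log(2/(9r))/\log(2/\ell)\ge\log r/(4\log\ell)$.
\end{proof}

Fix a continuous function $\chi$ on $[0,1]$ with integral one. Fix also a
random continuous function $\beta$ on $[0,1]$, possibly zero, such that $\beta$
and $-\beta$ have the same law and $\sup|\beta|$ has all exponential moments.
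Given $r\in[0,C]$, $h>0$ and a binary string $(i_1,\ldots,i_m)$, the {\em test
rate} on $[t_0-mh,t_0]$ is
\begin{equation}\label{test}
\rho(t_0-(l-1+s)h)=r+\eps\,i_l\,\chi(s)+\sqrt h\,\beta_l(s)
\qquad(0\le s<1,\ 1\le l\le m),
\end{equation}
where the $\beta_l$ are independent copies of $\beta$. This rate need not be
positive. Let $W=U(t_0-mh,t_0)$ be its propagator.

\begin{lemma}\label{cell}
Let $\varphi$ be a unit functional, and let $y\in\X_N$ satisfy $y_\emptyset=1$
and $\|y\|\le C$. For large $N$ there are $h\in[\eps/(20N),\eps/(10N)]$ and a
string of length $m\le5N$ such that
$$\big|\ex\varphi(W^{-1}DWy)\big|\ge\exp(-CN^{3/2}\log N).$$
\end{lemma}

\begin{proof}
For $i=0,1$ let $W_i$ be the value at $s=1$ of the matrix solution of
$$Y'(s)=h\big(L-(r+\eps i\chi(s)+\sqrt h\beta(s))D\big)Y(s),\qquad Y(0)=1.$$
Define a map on operators by $\A_i(h)X=\ex W_i^{-1}XW_i$. By independence,
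\begin{equation}\label{product}
\ex W^{-1}DW=\A_{i_1}(h)\cdots\A_{i_m}(h)D .
\end{equation}
Allow complex $h$, and complex coefficients in the definition of the norm. The
map $\A_i$ is entire in $\sqrt h$, and is even in $\sqrt h$ by the symmetry of
$\beta$. So it is entire in $h$, and
$\A_i(h)=1-h\ad(L-(r+\eps i)D)+O(h^2)$. Put
$$\mathcal B_D(h)=\frac{\A_1(h)-\A_0(h)}\eps,\qquad
\mathcal B_L(h)=1-\A_0(h)+r\mathcal B_D(h).$$
Then $\mathcal B_X(h)=h\ad X+O(h^2)$ for $X\in\{L,D\}$. Also
$\|\mathcal B_X(h)\|\le C$ for $|h|\le N^{-2}$, by \eqref{norms}, Gronwall's
inequality, and Duhamel's formula for $W_1^{\pm1}-W_0^{\pm1}$.

Take $X_1,\ldots,X_k$ from Lemma \ref{bracket}, and set
$$f(h)=\varphi\big((\mathcal B_{X_1}(h)\cdots\mathcal B_{X_k}(h)D)\,y\big).$$
We have $|f|\le C^N$ on $|h|\le N^{-2}$, and the coefficient of $h^k$ in $f$
has modulus at least $N^{-CN}$. By Cauchy's estimate, the maximum of $|f|$ on
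$|h|\le N^{-2}/25$ is at least $N^{-CN}$, with a larger $C$. Apply Lemma
\ref{circles} to $C^{-N}f(z/N^2)$, with radius $1/25$ and
$J=[1/(20NM),1/(10NM)]$. The exponent there is $O(\sqrt N)$. So
$|f(h)|\ge\exp(-CN^{3/2}\log N)$ for some $h$ in the stated range.

Finally, by \eqref{product}, $f(h)$ is a linear combination of the numbers
$\ex\varphi(W^{-1}DWy)$ for strings of length at most $k$. The moduli of its
coefficients sum to at most $(C/\eps)^{5N}\le\exp(CN^{3/2})$.
\end{proof}

\subsection{Smooth histories}

\begin{proposition}\label{smooth}
Let the history $\rho_0$ be smooth on a window $I$ of large order $N$. There is
a smooth function $u$, supported in $I$, such that $\rho_0+u$ is a history for
which $I$ is responsive, and
$$\|u\|_{C^k}\le C_kM^{2k-\log N}\qquad(k\ge0).$$
Here $C_k$ depends only on $k$ and a bound for the $C^k$ norm of $\rho_0$ on
$I$.
\end{proposition}

\begin{proof}
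We run a search, and modify the rate inside each visited cell so as to make it
a success. This does not change the vectors already in $G$. By Lemma
\ref{volume} the search must then stop.

Let $[t_1-\eps,t_1]$ be the current cell and $\varphi$ the chosen functional.
Take a smooth cutoff $0\le\zeta\le1$, rescaled from a fixed function, which
vanishes near the ends of the cell and equals one on its middle half. Consider
first the rate $(1-\zeta)\rho_0$, and put $t_0=t_1-\eps/4$. The functional
$\varphi\circ U(\tau,t_0)$ has norm at least $c$. Apply Lemma \ref{cell} to its
normalization and to $y=x(t_0)$, with $r=0$, $\beta=0$ and a smooth $\chi\ge0$
supported inside $(0,1)$. Since $mh\le\eps/2$, the test rate fits in the middle
half of the cell. Adding it to $(1-\zeta)\rho_0$ gives a smooth rate
$\rho_1\ge0$ under which, at $t=t_0-mh$,
$$|\varphi(g(t))|=|\varphi(U(\tau,t_0)W^{-1}DWy)|\ge\exp(-CN^{3/2}\log N).$$

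It remains to make the modification small. Let $F(z)$ be the value of
$\varphi(g(t))$ when the rate in the cell is $\rho_0+z(\rho_1-\rho_0)$. This is
an entire function, and $|F(z)|\le CN$ for $|z|\le M$ because $\eps NM\le1$.
Apply Lemma \ref{circles} to $F(Mz)/(CN)$, with radius $1/M$ and
$J=[0,M^{-1-\log N}]$. We find $z\in[0,M^{-\log N}]$ with
$$|F(z)|\ge\exp(-CN^{3/2}\log^2N)\ge2d\eta .$$
Use this $z$. The new rate is at least $(1-z)\rho_0>0$. The modification has
$C^k$ norm at most $C_kz(20N/\eps)^k$, and $20N/\eps\le M^2$.
\end{proof}

\subsection{Brownian histories}

Call a random history {\em Brownian on $[a,b]$} if, conditionally on its
restriction to $[b,\infty)$, the law of $(\rho(b-s)-\rho(b),\,0\le s\le b-a)$
is absolutely continuous with respect to Wiener measure. For example, a
three-dimensional Bessel process started at $1$ is Brownian on every $[a,b]$
with $a>0$.

We use the inequality of Carbery and Wright \cite[Theorem 8]{CW}. If $Q$ is a
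nonzero polynomial of degree at most $K$ in independent standard Gaussian
variables, then
\begin{equation}\label{cw}
\prob(|Q|<\vartheta\|Q\|_2)\le CK\vartheta^{1/K}\qquad(\vartheta>0),
\end{equation}
with an absolute constant $C$. As the number of variables does not appear,
\eqref{cw} extends to $L^2$ limits of such polynomials.

\begin{proposition}\label{brown}
Fix a history on $[b,\infty)$, and let $\rho(b-s)-\rho(b)$, $0\le s\le b-a$, be
a standard Brownian motion. Let $\Omega$ be the event that $0<\rho\le C_0$ on
$[a,b]$. If $I\subset[a,b]$ is a window of large order $N$, then
$$\prob(\Omega\text{ occurs and }I\text{ is not responsive})\le e^{-M/4}.$$
\end{proposition}

\begin{proof}
Run a search, revealing the path cell by cell, and abandon it on entering a
cell if the path has left $(0,C_0]$. We show that $t$ can be chosen on entering
each cell so that success has conditional probability at least $1/2$. All
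choices can be made from countable dense sets, and hence measurably. Count
unvisited cells as successes. The number of successes then dominates a
binomial$(M,1/2)$ variable. On the event in the statement every cell is visited
and, by Lemma \ref{volume}, at most $M/10$ are successes. So Hoeffding's
inequality will finish the proof.

Let $[t_0-\eps,t_0]$ be the current cell, and condition on the path after
$t_0$. Put $r=\rho(t_0)$, $y=x(t_0)$, $\psi=\varphi\circ U(\tau,t_0)$ and
$\omega(s)=\rho(t_0-s)-r$. Let $\chi$ be the symmetric tent of height $2$, and
let $\beta$ be Brownian motion conditioned to vanish at $1/2$ and $1$. Apply
Lemma \ref{cell} to $\psi/\|\psi\|$, and choose $t=t_0-mh$. The variable
$S=\varphi(g(t))$ has the expansion
$$
S=\sum_{k\ge0}\ \int\limits_{0<s_1<\cdots<s_k<mh}
\psi\Big(\Big[\prod_{l=1}^k\ad\big((r+\omega(s_l))D-L\big)\,D\Big]y\Big)\,ds .
$$
The $k$th term is at most $CN\big(C(1+\sup|\omega|)/M\big)^k/k!$ in modulus.
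Let $K=\lceil N\log^2N\rceil$, and let $S_K$ be the sum over $k\le K$. Then
\begin{equation}\label{tail}
|S-S_K|\le CN\exp\big(-3N^{3/2}\log^2N+C\sup|\omega|\big).
\end{equation}

Let $Z\in\mathbb R^{2m}$ be the standard Gaussian vector of normalized
increments of $\omega$ over successive intervals of length $h/2$. The test rate
\eqref{test} has the conditional law of $r+\omega$ given $Z=z$, for a point $z$
whose coordinates are $0$ or $\pm2\eps/\sqrt{h/2}$. These are at most one in
modulus. The function $Q(Z)=\ex(S_K\,|\,Z)$ is a polynomial of degree at most
$K$. By Lemma \ref{cell} and \eqref{tail},
$|Q(z)|\ge\exp(-CN^{3/2}\log N)$.

For the orthonormal Hermite polynomials $h_n$, Mehler's formula gives
$$\sum_n2^{-n}h_n(s)^2=(4/3)^{1/2}e^{s^2/3}\le2\qquad(|s|\le1).$$
Expanding $Q$ in products of these polynomials and using the Cauchy--Schwarz
inequality, we get $|Q(z)|^2\le2^{K+2m}\|Q\|_2^2$. Therefore
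$$\|S_K\|_2\ge\|Q\|_2\ge\exp(-CN^{3/2}\log N).$$
Now $S_K$ is the $L^2$ limit of its conditional expectations given finer and
finer grids, so \eqref{cw} applies to it. Taking $\vartheta=(4CK)^{-K}$ shows
that $|S_K|\ge\exp(-CN^{3/2}\log N)$ with probability at least $3/4$. By
\eqref{tail}, $|S-S_K|\le\exp(-N^{3/2}\log^2N)$ with probability at least
$3/4$. When both events occur, $|S|\ge2d\eta$.
\end{proof}

\section{Histories with the same partition}\label{s:main}

A responsive window allows us to remove a small error in degrees up to $N$
exactly.

\begin{lemma}\label{steer}
Let $I=[\tau',\tau]$ be a responsive window of large order $N$. Let $y\in\X_N$
satisfy $y_\emptyset=1$ and $\Delta:=\|y-x^\rho(\tau)\|\le\eta^5$, the norm
being that of $\X_N$. There is a smooth function $u$ supported in $I$, with
$$\|u\|_{C^k}\le C_k\eta^{-2k-4}\Delta\qquad(k\ge0),$$
such that the solution in $\X_N$ with rate $\rho+u$ and value $y$ at $\tau$
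equals $x^\rho(\tau')$ at $\tau'$.
\end{lemma}

\begin{proof}
Since $g'(t)=U(\tau,t)[L,D]x^\rho(t)$, the function $g$ has Lipschitz constant
at most $CN^3$. Consider the translates, supported in $I$, of a smooth
probability density rescaled to have width $\eta^2$. Every $g(t)$ is within
$\eta/2$ of the integral of $g$ against one of them. By responsiveness and the
separation theorem, the absolutely convex hull of these integrals, which is
compact, contains the ball of radius $\eta/2$ in $\X_N^0$. Represent the vectors
of an Auerbach basis in this way and extend linearly. This gives a linear map
$z\mapsto u_z$ on $\X_N^0$ such that
$$
\int_Iu_zg=z,\qquad\|u_z\|_{L^1}\le\frac{2d}\eta\|z\|\le\eta^{-2}\|z\|,\qquad
\|u_z\|_{C^k}\le C_k\eta^{-2k-4}\|z\| .
$$

Let $y(\cdot)$ be the solution with rate $\rho+u_z$ and value $y$ at $\tau$.
Put $Y(t)=U(\tau,t)y(t)$, where $U$ still refers to $\rho$. Then
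$Y'=u_z\,U(\tau,t)DU(t,\tau)\,Y$. For $\|z\|\le2\Delta$, Gronwall's inequality
gives $\|Y(t)-x^\rho(\tau)\|\le\Delta+CN\|u_z\|_{L^1}$. Integrating the
equation, we obtain
$$Y(\tau')=y-z+E(z),\qquad\|E(z)\|\le CN^2\eta^{-4}\Delta^2\le\Delta ,$$
where $E$ is continuous with values in $\X_N^0$. By Brouwer's theorem the map
$z\mapsto y-x^\rho(\tau)+E(z)$ has a fixed point in the ball of radius
$2\Delta$. For this $z$ we have $Y(\tau')=x^\rho(\tau)$, as required.
\end{proof}

Now fix $0\le a<b$ and set
$$N_j=2^j,\qquad\tau_j=a+\frac{b-a}j,\qquad I_j=[\tau_j-N_j^{-2},\tau_j].$$
For large $j$ these windows lie in $(a,b)$, and the gap between $I_j$ and
$I_{j+1}$ is at least $(b-a)/(2j^2)$.

\begin{proposition}\label{iterate}
Let the history $\rho$ be continuous on $[a,b]$, and suppose $I_j$ is
responsive for all $j\ge j_0$. Given $k$ and $\vartheta>0$, there is
$\delta_*>0$ with the following property. For each $y\in\X$ with
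$y_\emptyset=1$ and $\|y-x^\rho(b)\|<\delta_*$ there is a smooth $u$, vanishing
outside $[a,b]$, such that $\|u\|_{C^k}<\vartheta$, $\rho+u>0$, and the
solution of \eqref{ode} with rate $\rho+u$ and value $y$ at $b$ coincides with
$x^\rho$ on $[0,a]$. The number $\delta_*$ depends on $\rho$ only through $j_0$
and upper and positive lower bounds for $\rho$ on $[a,b]$.
\end{proposition}

\begin{proof}
Fix $\gamma'$ with $\gamma<\gamma'<\alpha$, and let $j_1\ge j_0$ be large. We
choose functions $u_j$ supported in $I_j$, for $j=j_1,j_1+1,\ldots$, so that
the solution $y(\cdot)$ with the modified rate satisfies
\begin{equation}\label{induct}
\|y(\tau_j)-x^\rho(\tau_j)\|\le\exp(-N_j^{\gamma'}).
\end{equation}
For $j=j_1$ this follows from Lemma \ref{decay}(ii) if $\delta_*\le1$ is small
enough.

Given \eqref{induct}, take $u_j$ from Lemma \ref{steer}. For every $l$,
\begin{equation}\label{small}
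\|u_j\|_{C^l}\le C_l\exp\big((2l+4)N_j^\gamma-N_j^{\gamma'}\big).
\end{equation}
So the rate $\sigma=\rho+u_{j_1}+\cdots+u_j$ is a history, if $j_1$ is large.
Since $x^\sigma(b)=x^\rho(b)$, Lemma \ref{decay} applied to $x^\sigma$ and to
$y(\cdot)-x^\sigma$ shows that $\|y(t)\|\le C$, uniformly in $j$. At the left
end of $I_j$, the difference $y(\cdot)-x^\rho$ therefore has norm at most $C$,
and it vanishes in degrees up to $N_j$. The two rates agree in the gap between
$I_j$ and $I_{j+1}$. Hence Lemma \ref{decay}(ii) gives
$$\|y(\tau_{j+1})-x^\rho(\tau_{j+1})\|
\le C\exp\big(-c(b-a)N_j^\alpha/j^2\big)\le\exp(-N_{j+1}^{\gamma'}),$$
again if $j_1$ is large. This completes the induction.

By \eqref{small}, $u=\sum u_j$ converges in every $C^l$, and
$\|u\|_{C^k}<\vartheta$ for large $j_1$. Any fixed coordinate of
$y(\cdot)-x^\rho$ vanishes at the left ends of all but finitely many $I_j$. By
continuity it vanishes at $a$. The rates agree on $[0,a]$, so the solutions
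agree there too.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Lambda$ satisfy \eqref{A} and \eqref{B}, and let $0\le a<b$.
\begin{itemize}
\item[\rm(i)] For every smooth history $\rho_0$, every $k$ and every
$\vartheta>0$, there is a smooth history $\rho$, equal to $\rho_0$ outside
$[a,b]$ and with $\|\rho-\rho_0\|_{C^k}<\vartheta$, for which $[a,b]$ is a
screen.
\item[\rm(ii)] If a random history is Brownian on $[a,b]$, then almost surely
$[a,b]$ is a screen for it.
\end{itemize}
In particular, the law of the allelic partition does not determine the history,
even among smooth histories.
\end{theorem}

\begin{proof}
We first arrange that $I_j$ is responsive for all large $j$. For (i), apply
Proposition \ref{smooth} to $I_{j_0},I_{j_0+1},\ldots$ in this order. Each
modification is nearer to the present than the windows already treated, so
these remain responsive. The series $\sum_jM_j^{2l-\log N_j}$ converges for
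every $l$. Thus the resulting history is smooth, and is within $\vartheta$ of
$\rho_0$ in $C^k$ if $j_0$ is large. For (ii), use Proposition \ref{brown} and
the Borel--Cantelli lemma for each integer $C_0$, and then absolute continuity.

Now take $\delta_*$ from Proposition \ref{iterate}. Let $\sigma$ be a history,
and couple the mutations for $\sigma$ and $\rho$ on one coalescent tree. If
$\zeta_n$ is the time taken by $n$ lines to merge into one, then
$$|x^\sigma_\kappa(b)-x^\rho_\kappa(b)|
\le|\kappa|\int_b^T|\sigma-\rho|+\prob(\zeta_{|\kappa|}>T-b).$$
By Lemma \ref{decay}(i), the high degrees make a uniformly small contribution
to $\|x^\sigma(b)-x^\rho(b)\|$. The remaining degrees form a space of finite
dimension. So this norm is less than $\delta_*$ whenever
$\int_b^T|\sigma-\rho|<\delta$, for suitable $T$ and $\delta$. If also
$\sigma=\rho$ on $[0,b]$, then Proposition \ref{iterate} with $y=x^\sigma(b)$
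gives $x^{\sigma+u}(0)=x^\rho(0)$, that is, $p_{\sigma+u}=p_\rho$.
\end{proof}

The proof shows that the correction $u$ in Definition \ref{screen} can be made
as small as desired in any $C^k$, by the choice of $T$ and $\delta$. An
interval which contains a screen is itself a screen. So for the Bessel history
mentioned above, almost surely every interval is a screen.

The past need not even be that of a neutral population. Given a rate $\sigma$
on $[0,T]$ and an exchangeable partition $\Pi$ of $\Nat$, run the coalescent
with freeze until time $T$. Number the active blocks in order of their least
elements, and unite them according to an independent copy of $\Pi$. Let
$p_{\sigma,\Pi}$ be the EPPF of the result. It describes a population whose
allelic partition at time $T$ was $\Pi$, whatever the cause may have been.

\begin{theorem}\label{every}
Let $\Lambda$ satisfy \eqref{A} and \eqref{B}. For every $T>0$ there is a
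smooth history $\rho$ with the following properties.
\begin{itemize}
\item[\rm(i)] Every history $\sigma$ agrees on $[T,\infty)$ with a history
$\widetilde\sigma$ such that $p_{\widetilde\sigma}=p_\rho$. If $\sigma$ is
smooth, then $\widetilde\sigma$ can be taken smooth.
\item[\rm(ii)] If $\Lambda=\delta_0$, then for every exchangeable partition
$\Pi$ there is a smooth positive rate $\sigma$ on $[0,T]$ such that
$p_{\sigma,\Pi}=p_\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $a=0$, $b=T/3$ and a smooth history $\rho_0$ equal to $1$ on $[0,b]$.
Construct $\rho$ as in Theorem \ref{main}(i), with $1/2\le\rho\le2$ on $[0,b]$.
The numbers $j_0$ and $\delta_*$ can be fixed without reference to $\rho_0$ on
$(b,\infty)$. So we may choose $J=\int_b^{2b}\rho_0$ afterwards, as large as we
wish.

For (i), let $\sigma_1$ be a history equal to $\rho$ on $[0,2b]$ and to
$\sigma$ on $[T,\infty)$, smooth if $\sigma$ is. Put $y(\cdot)=x^{\sigma_1}$.
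Then $\|y(2b)-x^\rho(2b)\|\le C$ by Lemma \ref{decay}(i). For (ii), let
$y(\cdot)$ be the solution with rate $\rho$ and value $x^\Pi$ at $T$. Apply
Lemma \ref{decay}(ii) to each homogeneous component of $x^\Pi-x^\rho(T)$. By
Lemma \ref{span},
$$\|y(2b)-x^\rho(2b)\|\le C\sum_{n\ge2}4^ne^{-\lambda_nb/2}<\infty .$$

In both cases Lemma \ref{decay}(ii) now gives
$\|y(b)-x^\rho(b)\|\le C'e^{-2J}$, where $C'$ depends only on $\Lambda$ and
$T$. Choose $J$ so that this is less than $\delta_*$, and take $u$ from
Proposition \ref{iterate}. In (i) put $\widetilde\sigma=\sigma_1+u$. In (ii)
put $\sigma=\rho+u$, and note that the derivation of \eqref{ode} applies to
$p_{\sigma,\Pi}$, with value $x^\Pi$ at time $T$.
\end{proof}

\section{Uniqueness in special cases}\label{s:uniq}

Conditions \eqref{A} and \eqref{B} are no longer assumed. The results of this
section show that in Theorem \ref{main}(i) some condition on $\Lambda$ is
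needed, that its conclusion about smooth histories does not extend to piecewise
analytic ones, and that $\rho_0$ must in general be perturbed. Let $y_n(t)$ be
the probability of $n$ singletons in a sample of size $n$ under the history
$\rho(t+\cdot)$.

\subsection{The Bolthausen--Sznitman coalescent}

\begin{proposition}
If $\Lambda$ is the uniform distribution, then the numbers $y_n(0)$, $n\ge1$,
determine $\rho$ among all histories.
\end{proposition}

\begin{proof}
Let $T_1,\ldots,T_n$ be independent with distribution function $F=1-e^{-R}$,
and regard them as the freezing times of the singletons. Since $\lambda_m=m-1$
for $m\ge1$, the chance that no active singletons merge is
$$y_n(0)=\ex\exp\Big(-\sum_iT_i+\max_iT_i\Big)=n\,\ex A(T_1)^{n-1},\qquad
A(t)=\int_0^te^{-s}\,dF(s).$$
These moments determine the law of the bounded variable $A(T_1)$. Its quantile
function has derivative $\exp(-F^{-1})$, which determines $F$ and hence $\rho$.
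\end{proof}

\subsection{Piecewise analytic histories}

Call $\rho$ {\em piecewise analytic} if for each $t\ge0$ it agrees on some
interval $[t,t+\delta)$ with a function analytic at $t$. Piecewise constant and
piecewise exponential population sizes give such histories.

\begin{theorem}\label{analytic}
If $\Lambda(\{0\})>0$, then two piecewise analytic histories with the same
numbers $y_n(0)$, $n\ge1$, are equal.
\end{theorem}

\begin{proof}
Here $\lambda_n$ is of order $n^2$. We have $y_1=1$, $0<y_n\le y_{n-1}$ and
\begin{equation}\label{single}
y_n'=(\lambda_n+n\rho)y_n-n\rho\,y_{n-1}.
\end{equation}
We first show that if $\rho$ is smooth near $0$, then
\begin{equation}\label{logder}
(\log y_n)^{(k)}(0)=O(n)\qquad\text{for each }k\ge1 .
\end{equation}
Put $Y_n=y_n\rho^{-n}\prod_{j=2}^n(\lambda_j/j)$ and $f=\rho'/\rho-\rho$. Near
$0$ we have
\begin{equation}\label{Y}
Y_n'=(\lambda_n-nf)Y_n-\lambda_nY_{n-1},\qquad0<Y_n\le CnY_{n-1}.
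\end{equation}
Use the submultiplicative norm
$|F|_\delta=\sum_{j\le k}q^j\sup_{[0,\delta]}|F^{(j)}|/j!$. Given
$\vartheta>0$, choose $\delta,q>0$ so that $|f-f(0)|_\delta\le\vartheta$. Let
$\delta_n=\delta/2+\sum_{i>n}i^{-3/2}$ and $\ell=n^{-3/2}$. For large $n$ and
$t\le\delta_n$,
$$Y_n(t)=\int_0^\ell\lambda_nE_n(t,s)Y_{n-1}(t+s)\,ds+E_n(t,\ell)Y_n(t+\ell),$$
where $E_n(t,s)=\exp(-\lambda_ns+n\int_t^{t+s}f)$. With
$\mu_n=\lambda_n-nf(0)$, we have
$$|E_n(\cdot,s)|_{\delta_n}\le e^{-s(\mu_n-n\vartheta)},\qquad
E_n(t,s)\ge e^{-s(\mu_n+n\vartheta)} .$$
Repeated differentiation of \eqref{Y} bounds $|Y_n|_{\delta_{n-1}}$ by a power
of $n$ times $|Y_{n-1}|_{\delta_{n-1}}$, while $\mu_n\ell$ is of order
$\sqrt n$. Hence the ratio $r_n=|Y_n|_{\delta_n}/\min_{[0,\delta_n]}Y_n$
satisfies
$$r_n\le\Big(\frac{\mu_n+n\vartheta}{\mu_n-n\vartheta}+O(n^{-2})\Big)r_{n-1}.$$
So $r_n=O(n^{C\vartheta})$, with $C$ depending only on $\Lambda$. Since
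$(\log Y_n)^{(k)}(0)=O(r_n^k)$, a small $\vartheta$ gives \eqref{logder}.

Suppose now that $\rho$ and $\sigma$ are distinct and give the same $y_n(0)$.
Write $\widetilde y_n$ for the functions belonging to $\sigma$. By
\eqref{single}, $y_n$ and $\widetilde y_n$ agree up to the first time at which
the histories separate, and we shift that time to $0$. By analyticity there is
a least $k\ge0$ with $\rho^{(k)}(0)\ne\sigma^{(k)}(0)$. By \eqref{single} and
induction, $y_n$ and $\widetilde y_n$ have the same derivatives at $0$ up to
order $k$, for all $n$. Differentiating
$(\log y_n)'=\lambda_n-n\rho\,(y_{n-1}/y_n-1)$ a further $k$ times gives
$$\big(\log y_n-\log\widetilde y_n\big)^{(k+1)}(0)
=\big(\sigma^{(k)}(0)-\rho^{(k)}(0)\big)\,
\frac{\lambda_n-(\log y_n)'(0)}{\rho(0)} .$$
By \eqref{logder} the left side is $O(n)$ and the right side is of order $n^2$,
a contradiction.
\end{proof}

\subsection{The Ewens formula}

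The next result rests on a quadratic obstruction to controllability, of the
kind studied locally in \cite{BM}. Here the obstruction is global.

\begin{theorem}\label{ewensrigid}
Let $\Lambda=\delta_0$ and $\theta\ge4$. If a sample of size four has the Ewens
distribution with parameter $\theta$ under a history $\rho$, then
$\rho=\theta/2$ almost everywhere.
\end{theorem}

\begin{proof}
In degrees up to four, \eqref{ode} reads
\begin{align*}
-x_2'&=1-(1+2\rho)x_2,& -x_3'&=3x_2-(3+3\rho)x_3,\\
-x_4'&=6x_3-(6+4\rho)x_4,& -x_{22}'&=2x_2+4x_3-(6+4\rho)x_{22}.
\end{align*}
Put $r=x_2^{1/2}\in(0,1]$ and $z=x_3/r^3$. The bounded function $f=r^3-x_3$
satisfies $-f'+(3+3\rho)f=\frac32r(1-r)^2$. So $f\ge0$, that is, $z\le1$.

Let $\mathcal TF=(-F'+(6+4\rho)F)/x_2$. This operator sends the five bounded
functions $x_4,\ x_{22},\ x_2^2,\ rx_3,\ x_3^2/x_2$ respectively to
$$6rz,\quad2+4rz,\quad2+4r^2,\quad\tfrac12(6r+z+5r^2z),\quad6rz-z^2(1-r^2).$$
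For the constant history $\theta/2$, the values of $r$ and $z$ are
$s=(1+\theta)^{-1/2}$ and $z_*=2s/(1+s^2)<1$. Define
$$Q=12(1-z_*z)(r-s)^2+(1-5s^2)(1-r^2)(z-z_*)^2 .$$
Expansion shows that $Q+4s(6r+z+5r^2z)$ is a linear combination of $1$, $r^2$,
$rz$ and $z^2(1-r^2)$. So $Q=\mathcal TF$ for a linear combination $F$ of the
five functions, with coefficients depending only on $\theta$. For every history
it follows that
$$F(0)=\int_0^\infty e^{-6t-4R(t)}x_2(t)Q(t)\,dt .$$
The left side depends only on the law of a sample of size four. It vanishes for
the Ewens law, because $Q\equiv0$ for the constant history. Since $\theta\ge4$
we have $5s^2\le1$, so $Q\ge0$, with equality only if $r=s$. Thus
$x_2\equiv1/(1+\theta)$, and the equation for $x_2$ gives $\rho=\theta/2$.
\end{proof}

\section{Comparison with other kinds of data}\label{s:comp}

For Kingman's coalescent, the expected site frequency spectrum depends on the
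history only through the numbers $\int_0^\infty e^{-\lambda_nt}\rho(t)\,dt$.
The construction in \cite{MFP} adds to the history a function orthogonal to all
these exponentials, and its explicit example has the spectrum of a constant
population. By Theorem \ref{ewensrigid}, no such example exists for the allelic
partition when $\theta\ge4$. Whether a history can be identified thus depends
on the history itself, and this is why Section \ref{s:win} is needed. Theorem
\ref{analytic} plays the part here that \cite{BS} plays for the spectrum.

Under parent-independent mutation on any type space, the sample is obtained by
assigning independent types to the blocks of the allelic partition. So Theorems
\ref{main} and \ref{every} apply to the full sampling distributions of these
models as well. They do not apply to the full distribution of sequences under
the infinitely many sites model. There the number of differences between two
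sequences is a Poisson mixture, which determines the law of their coalescence
time and hence the history; see \cite{KMRR} for the statistical limits of
inference from coalescence times.

The exponent $3/2$ in \eqref{A} comes from commutators of length $O(N)$, each
letter of which costs a factor $\exp(O(\sqrt N))$ because of \eqref{dim}. We do
not know whether it is a true threshold. In particular, we have not decided
uniqueness for the beta coalescents with $\alpha<1$ or $1<\alpha\le3/2$. Nor do
we know whether the Ewens formula forces a constant population size when
$\theta<4$.

\end{document}
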